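\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\BB}{\mathbf B}\newcommand{\BC}{\mathbf C}\newcommand{\BE}{\mathbf E}
\newcommand{\BF}{\mathbf F}\newcommand{\BG}{\mathbf G}\newcommand{\BI}{\mathbf I}
\newcommand{\BJ}{\mathbf J}\newcommand{\BK}{\mathbf K}\newcommand{\BL}{\mathbf L}
\newcommand{\BM}{\mathbf M}\newcommand{\BN}{\mathbf N}\newcommand{\BT}{\mathbf T}
\newcommand{\BU}{\mathbf U}\newcommand{\BV}{\mathbf V}\newcommand{\BX}{\mathbf X}
\newcommand{\Bh}{\mathbf h}\newcommand{\Bk}{\mathbf k}\newcommand{\Bs}{\mathbf s}
\newcommand{\Bv}{\mathbf v}\newcommand{\Bx}{\mathbf x}\newcommand{\Be}{\mathbf e}
\newcommand{\BGG}{\boldsymbol\Gamma}\newcommand{\BGY}{\boldsymbol\Psi}
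\newcommand{\BGD}{\boldsymbol\Delta}
\newcommand{\CE}{\mathcal E}\newcommand{\CH}{\mathcal H}\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}\newcommand{\CS}{\mathcal S}\newcommand{\CT}{\mathcal T}
\newcommand{\EE}{\mathbb E}\newcommand{\JJ}{\mathbb J}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}\newcommand{\Sb}{\mathbb S}
\newcommand{\YY}{\mathbb Y}
\newcommand{\FH}{\mathfrak H}\newcommand{\FE}{\mathfrak E}
\newcommand{\FJ}{\mathfrak J}\newcommand{\FK}{\mathfrak K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact relations for Green's functions in linear PDE:\\
a short proof by Galerkin's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Milton and Onofrei proved that when the moduli of an infinite inhomogeneous
medium lie on an exact relation manifold, the polarization fields produced by
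suitable sources are confined to a fixed subspace $\CK$. Their identities for
Green's functions and their boundary field equalities rest on this theorem. Its
proof uses a series expansion, followed by analytic continuation along a path
of media that must all be well posed. We give a direct proof. The equations are
solved approximately among $\CK$-valued fields by the Lax--Milgram lemma, and a
dimension count at each point shows that the residual is zero. There is no
series, no path and no continuation. The hypothesis on the path is not needed,
and the moduli need not be self-adjoint.
\end{abstract}

\section{Introduction}

Conduction, elasticity, piezoelectricity and many other linear phenomena in an
inhomogeneous medium filling $\RR^d$ are described by a system
\begin{equation}\label{can}
\BJ(\Bx)=\BL(\Bx)\BE(\Bx)-\Bh(\Bx),\qquad \BE\in\CE,\quad \BJ\in\CJ,
\end{equation}
where $\BL$ holds the material moduli, $\Bh$ is a source, and the orthogonal
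spaces $\CE$ and $\CJ$ express the differential constraints. For conduction,
$\CE$ consists of gradients and $\CJ$ of divergence-free fields. Given a
constant reference tensor $\BL_0$, the field $\BJ-\BL_0\BE$ is called the
polarization.

The central theorem of Milton and Onofrei \cite[Theorem 4.1]{MO} concerns a
matrix $\PP(\Bx)$ whose columns are the polarizations due to several sources.
It says that $\PP(\Bx)$ stays in a subspace $\CK$, provided that $\CK$ is closed
under a certain product, that a fractional linear transform of $\BL(\Bx)$ stays
in $\CK$, and that the sources are compatible with $\CK$.

Our purpose is to prove this theorem simply. After multiplication by
$(\BL+\BL_0)^{-1}$ the equation for $\PP$ is coercive, so it has a Galerkin
approximation among $\CK$-valued fields. At each point the residual is
orthogonal to $\CK$. By the algebraic hypotheses, it also lies in the image of
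$\CK$ under a coercive matrix. It must therefore vanish, and the approximation
is exact.

Sections 3 and 4 contain the whole argument. The only results they take from
elsewhere are Plancherel's theorem and the Lax--Milgram lemma.

\section{A brief review of the earlier proofs}

The general theory of exact relations began with Grabovsky's analysis of
laminates \cite{G98}. A condition sufficient for all microstructures was found
by Grabovsky, Milton and Sage \cite{GMS}; see also \cite[Sect.~17.3]{TOC} and
\cite[Sect.~4.5]{Gbook}. Milton and Onofrei carried that method over to the
infinite body. For a recent application of the theory, to differential
inclusions, see \cite{GM26}.

In the notation introduced below, the method starts from the equation
$(\BI-\BK\BGY)\PP=\BK\Sb$. The right side is $\CK$-valued, and $\BI-\BK\BGY$
preserves $\CK$-valued fields. The difficulty is that an inverse need not
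inherit an invariant subspace: consider the right shift on $\ell^2(\mathbb Z)$
and the sequences supported on $n\ge0$. So $\BK$ is replaced by $\lambda\BK$,
which amounts to replacing $\BL$ by
\begin{equation}\label{path}
\BL_\lambda=\BL_0+\lambda[\BI+(1-\lambda)(\BL-\BL_0)\BM]^{-1}(\BL-\BL_0).
\end{equation}
The Neumann series is examined term by term for small $\lambda$, and the result
is continued analytically to $\lambda=1$. This requires $\BL_\lambda$ to be
bounded and coercive on all of $[0,1]$. In \cite{MO} that is a hypothesis, and a
second theorem \cite[Theorem 4.2]{MO} verifies it when $\BM\BL_0\BM\le\BM$. One
can trade analyticity for a connectedness argument in $\lambda$, but the path
and the estimates along it remain. We know of no earlier proof that does without
such a path.

Several ingredients of our proof are old. The factor $(\BL+\BL_0)^{-1}$ comes
from the numerical scheme of Eyre and Milton \cite{EM}, and Lemma~\ref{coer} is
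a form of the known contraction property of that scheme; see \cite{MSM,SWB} and
Remark~\ref{cayley}. Restricting the polarization to a space of trial fields
goes back to Hashin and Shtrikman \cite{HS}, and is used as a Galerkin method in
\cite{BD}. Comparing $\BM$ with a single value $\BGG(\Bk_0)$ is in the spirit of
\cite{G98} and \cite[Remark 4.3]{MO}. Our contribution is the observation that,
with this factor, the Galerkin approximation in $\CK$ is exact.

\section{Functional framework}

Let $\CT$ be a complex inner product space of finite dimension $q$, and let
$\CH=L^2(\RR^d;\CT)$. (For a real problem, complexify $\CT$ and the subspaces
$\CK,\CS$ of Section~4. A real map in $\CK+i\CK$ belongs to $\CK$, so nothing is
lost.) Let $\BGG_1(\Bk)$ be the orthogonal projection onto a subspace
$\CE_\Bk\subset\CT$, depending measurably on $\Bk$. The space $\CE$ consists of
the fields in $\CH$ with $\widehat\BE(\Bk)\in\CE_\Bk$ for almost every $\Bk$,
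and $\CJ=\CE^\perp$.

We assume that $\BL(\Bx)$ is measurable, that $\BL_0$ is constant and
self-adjoint, and that for some $\alpha,\beta>0$, all $\Bx$ and all
$\Bv\in\CT$,
\begin{equation}\label{bounds}
\re\ip{\BL(\Bx)\Bv}{\Bv}\ge\alpha|\Bv|^2,\qquad
\ip{\BL_0\Bv}{\Bv}\ge\alpha|\Bv|^2,\qquad
\|\BL(\Bx)\|,\ \|\BL_0\|\le\beta .
\end{equation}
Define the bounded matrix functions
\[
\BGD(\Bx)=\BL(\Bx)-\BL_0,\qquad \BC(\Bx)=(\BL(\Bx)+\BL_0)^{-1},
\]
\[
\BGG(\Bk)=\BGG_1(\Bk)[\BGG_1(\Bk)\BL_0\BGG_1(\Bk)]^{-1}\BGG_1(\Bk),
\]
the last inverse being taken on $\CE_\Bk$. Written without an argument, a
function of $\Bx$ denotes a multiplication operator and a function of $\Bk$
denotes a Fourier multiplier.

As in \cite{MO}, we treat $q$ sources $\Bh_i=-\BGD\Bs_i$, $\Bs_i\in\CH$, at
once. Fix a basis $\Be_1,\dots,\Be_q$ of $\CT$ and let $L(\CT)$ be the space of
linear maps on $\CT$. Collect the $\Bs_i$ and the solutions $\BE_i,\BJ_i$ of
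\eqref{can} into $L(\CT)$-valued fields by setting $\Sb\Be_i=\Bs_i$,
$\EE\Be_i=\BE_i$ and $\JJ\Be_i=\BJ_i$. Give $L(\CT)$ the Hilbert--Schmidt inner
product, and let matrices act on it by left multiplication; then \eqref{bounds}
also holds for $\Bv\in L(\CT)$. The space $\FH=L^2(\RR^d;L(\CT))$ is the
orthogonal sum of $\FE$ and $\FJ$, the fields with columns in $\CE$ and in
$\CJ$. The problem and its polarization become
\begin{equation}\label{prob}
\JJ=\BL\EE+\BGD\Sb,\quad \EE\in\FE,\quad\JJ\in\FJ;\qquad\quad
\PP=\JJ-\BL_0\EE .
\end{equation}

The definition of $\BGG(\Bk)$ gives
\begin{equation}\label{gam}
\BGG_1(\Bk)\BGG(\Bk)=\BGG(\Bk),\qquad
\BGG_1(\Bk)[\BI-\BL_0\BGG(\Bk)]=0,\qquad
\BGG(\Bk)\BL_0\BGG_1(\Bk)=\BGG_1(\Bk).
\end{equation}
Hence each $\PP\in\FH$ is the polarization of exactly one pair in
$\FE\times\FJ$, namely $\EE=-\BGG\PP$ and $\JJ=\PP-\BL_0\BGG\PP$. For this pair
$\JJ-\BL\EE=(\BI+\BGD\BGG)\PP$. Thus \eqref{prob} is equivalent to
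\begin{equation}\label{LS}
\BF\PP=\BC\BGD\Sb,\qquad\text{where}\quad \BF=\BC(\BI+\BGD\BGG).
\end{equation}
We also need the matrix obtained by freezing $\Bx$ and $\Bk$ in $\BF$:
\[
\BF(\Bx,\Bk)=\BC(\Bx)[\BI+\BGD(\Bx)\BGG(\Bk)].
\]

\begin{Lem}\label{coer}
Let $c=\alpha/(8\beta^2)$. For all $\PP\in\FH$, all $\BB\in L(\CT)$ and all
$\Bx,\Bk$,
\[
\re\ip{\BF\PP}{\PP}\ge c\|\PP\|^2,\qquad
\re\ip{\BF(\Bx,\Bk)\BB}{\BB}\ge c|\BB|^2 .
\]
\end{Lem}

\begin{proof}
Put $\EE=-\BGG\PP$, $\JJ=\PP+\BL_0\EE$, $\BU=\BF\PP$ and $\BV=\EE+\BU$. Then
$(\BL+\BL_0)\BU=\JJ-\BL\EE$, that is, $\BL\BV=\JJ-\BL_0\BU$. Pair this with
$\BV=\EE+\BU$ and use $\ip{\JJ}{\EE}=0$ to get
\[
\re\ip{\BU}{\PP}=\re\ip{\BL\BV}{\BV}+\ip{\BL_0\BU}{\BU}
\ge\alpha(\|\BV\|^2+\|\BU\|^2).
\]
Since $\PP=\BGD\BV+2\BL_0\BU$, we have
$\|\PP\|^2\le8\beta^2(\|\BV\|^2+\|\BU\|^2)$, and the first inequality follows.
The second is the same computation in $L(\CT)$, with $\BB$, $\BL(\Bx)$,
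$\BGG(\Bk)$ in place of $\PP$, $\BL$, $\BGG$. The orthogonality
$\ip{\JJ}{\EE}=0$ again holds by \eqref{gam}.
\end{proof}

We use the Lax--Milgram lemma \cite[Chap.~6]{Lax} in the following form. If $F$
is a bounded operator on a Hilbert space with $\re\ip{Fu}{u}\ge c\|u\|^2$ for
some $c>0$ and all $u$, then for each vector $f$ and each closed subspace $V$
there is a unique $u\in V$ with $Fu-f\perp V$. Taking $V=\FH$ shows that
\eqref{LS}, and so \eqref{prob}, has a unique solution.

\section{The central theorem}

Fix $\BM\in L(\CT)$ such that $\BI+\BGD(\Bx)\BM$ is invertible for all $\Bx$,
and set
\[
\BK(\Bx)=W_\BM(\BL(\Bx))=[\BI+\BGD(\Bx)\BM]^{-1}\BGD(\Bx),\qquad
\BGY(\Bk)=\BM-\BGG(\Bk).
\]

\begin{Thm}\label{main}
Assume \eqref{bounds}. Let $\CK$ and $\CS$ be subspaces of $L(\CT)$ with
\begin{equation}\label{alg}
\CK\,\BGY(\Bk)\,\CK\subset\CK\quad\text{for all }\Bk\ne0,\qquad\qquad
\CK\CS\subset\CK .
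\end{equation}
Let $\Sb\in\FH$, and suppose that $\BK(\Bx)\in\CK$ and $\Sb(\Bx)\in\CS$ for
almost every $\Bx$. Then the polarization in \eqref{prob} satisfies
$\PP(\Bx)\in\CK$ for almost every $\Bx$.
\end{Thm}

\begin{proof}
Apply the Lax--Milgram lemma in the closed subspace $\FK=L^2(\RR^d;\CK)$ of
$\FH$. It gives $\QQ\in\FK$ whose residual $\YY=\BF\QQ-\BC\BGD\Sb$ is orthogonal
to $\FK$. This means that
\begin{equation}\label{perp}
\YY(\Bx)\perp\CK\quad\text{for almost every }\Bx .
\end{equation}
It suffices to show that $\YY=0$, for then $\PP=\QQ$ by uniqueness.

Fix any $\Bk_0\neq0$ and put $\BN(\Bx)=\BC(\Bx)[\BI+\BGD(\Bx)\BM]$. Substituting
$\BGG=\BM-\BGY$ and $\BC\BGD=\BN\BK$, we find
\begin{align}
\YY(\Bx)&=\BN(\Bx)\bigl[\QQ(\Bx)-\BK(\Bx)(\BGY\QQ)(\Bx)-\BK(\Bx)\Sb(\Bx)\bigr],
\label{fac1}\\
\BF(\Bx,\Bk_0)\BB&=\BN(\Bx)\bigl[\BB-\BK(\Bx)\BGY(\Bk_0)\BB\bigr],
\qquad \BB\in\CK. \label{fac2}
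\end{align}
The Fourier transform preserves the property of taking values in a fixed
subspace, so $\BGY\QQ$ takes values in the span of the sets $\BGY(\Bk)\CK$,
$\Bk\ne0$. By \eqref{alg}, both brackets therefore lie in $\CK$ for almost
every $\Bx$.

Fix such an $\Bx$ at which \eqref{perp} also holds. By \eqref{fac2},
$\BF(\Bx,\Bk_0)$ maps $\CK$ into $\BN(\Bx)\CK$, and by Lemma~\ref{coer} it is
injective. As $\dim\BN(\Bx)\CK\le\dim\CK$, it is onto. So \eqref{fac1} gives
$\YY(\Bx)=\BF(\Bx,\Bk_0)\BB$ for some $\BB\in\CK$. Now \eqref{perp} and
Lemma~\ref{coer} yield
\[
0=\re\ip{\YY(\Bx)}{\BB}=\re\ip{\BF(\Bx,\Bk_0)\BB}{\BB}\ge c|\BB|^2 .
\]
Hence $\BB=0$ and $\YY(\Bx)=0$.
\end{proof}

\begin{Rem}
Theorem~\ref{main} contains \cite[Theorem 4.1]{MO}. That theorem assumes in
addition that $\BL(\Bx)$ is self-adjoint, that $\BM$ is positive semidefinite,
and that the tensors \eqref{path} are bounded and coercive for all
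$\lambda\in[0,1]$. Of this last hypothesis we keep only the endpoints, which
give \eqref{bounds}. The fields are only square integrable, so ``for all $\Bx$''
in \cite{MO} means almost everywhere. The sign chosen for the sources is
immaterial because $\CS$ is a subspace.
\end{Rem}

\begin{Rem}\label{cayley}
When $\BL_0=\BI$ one has $2\BF=\BI-\mathbf Z\mathbf H$, where
$\mathbf Z=(\BL+\BI)^{-1}(\BL-\BI)$ is a strict contraction and
$\mathbf H=\BI-2\BGG_1$ is a reflection. These are the operators of \cite{EM},
and they explain Lemma~\ref{coer}. In this case $\QQ$ is the fixed point of the
contraction $\QQ\mapsto\Pi\,\mathbf Z(\mathbf H\QQ+2\Sb)$, where $\Pi$ projects
orthogonally onto $\CK$ at each point. The proof shows that inserting $\Pi$ does
not move the fixed point.
\end{Rem}

\section{Exact identities for the Green's function and the effective tensor}

We record two known consequences. In both we keep the hypotheses of
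Theorem~\ref{main} on $\BL$ and $\CK$, and take $\CS=\mathbb C\BI$, which always
satisfies \eqref{alg}.

Let $\BG:\Bh\mapsto\BE$ be the solution operator of \eqref{can}. The
polarization in \eqref{prob} is $\PP=\BT\Sb$ with $\BT=\BGD-\BGD\BG\BGD$. The
following is the identity of \cite[Sect.~5]{MO}, stated for measurable $\BL$.

\begin{Cor}
For all scalar functions $\varphi,\psi\in L^2(\RR^d)$,
\[
\int_{\RR^d}\psi(\Bx)\,[\BT(\varphi\BI)](\Bx)\,d\Bx\in\CK .
\]
If $\BG$ is represented off the diagonal by a locally integrable kernel, then
\[
(\BL(\Bx)-\BL_0)\,\BG(\Bx,\Bx')\,(\BL(\Bx')-\BL_0)\in\CK
\quad\text{for almost every }(\Bx,\Bx').
\]
\end{Cor}

\begin{proof}
For the first claim apply Theorem~\ref{main} with $\Sb=\varphi\BI$. For the
second let $\psi$ and $\varphi$ be the indicator functions of disjoint balls of
equal radius about $\Bx$ and $\Bx'$. The term $\BGD$ in $\BT$ then contributes
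nothing, and Lebesgue's differentiation theorem applies as the radius shrinks.
\end{proof}

The same argument gives the sufficiency theorem of \cite{GMS}. Let $\BL$ be
periodic, and let a bar denote the average over a period cell. The effective
tensor is defined by $\overline\BJ=\BL_*\overline\BE$ for all periodic solutions
of $\BJ=\BL\BE$ that have $\widehat\BE(\Bk)\in\CE_\Bk$ and
$\widehat\BJ(\Bk)\perp\CE_\Bk$ at every nonzero mode.

\begin{Cor}
If $\BK_*=W_\BM(\BL_*)$ is defined, then $\BK_*\in\CK$.
\end{Cor}

\begin{proof}
Fix $\Bk_0\ne0$ and put $\CE_{\mathbf 0}=\CE_{\Bk_0}$, so that \eqref{alg} holds
at the zero mode too. Sections 3 and 4 then apply unchanged with Fourier series
in place of Fourier integrals. Take $\Sb=\BI$. Then $\BB=\overline\PP$ lies in
$\CK$, and $\overline\EE=-\BGG(\Bk_0)\BB$. Since $\JJ+\BL_0=\BL(\EE+\BI)$, the
definition of $\BL_*$ gives $\BB=(\BL_*-\BL_0)(\BI-\BGG(\Bk_0)\BB)$.
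Equivalently,
\[
\BB=\BK_*\BX,\qquad \BX=\BI+\BGY(\Bk_0)\BB .
\]
If $\BX\Bv=0$ then $\BB\Bv=0$ and hence $\Bv=0$, so $\BX$ is invertible. Right
multiplication by $\BX$ maps $\CK$ into itself by \eqref{alg}, and hence onto
itself. Thus $\BK_*=\BB\BX^{-1}\in\CK$.
\end{proof}

\section{Conclusions}

The central theorem of \cite{MO} follows from one energy estimate, used once for
fields and once for matrices. The only surjectivity that has to be drawn from
the algebraic hypotheses is that of a linear map on the finite-dimensional space
$\CK$, where it is equivalent to injectivity. This is why no deformation to a
homogeneous medium is required. Wherever \cite{MO} invokes its central theorem,
in particular for links between Green's functions and for boundary field
equalities, Theorem~\ref{main} may be used instead, with no condition to check
on intermediate media.

\begin{thebibliography}{99}

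\bibitem{BD} S.~Brisard and L.~Dormieux, FFT-based methods for the mechanics of
composites: a general variational framework, \emph{Comput. Mater. Sci.} 49
(2010), 663--671.

\bibitem{EM} D.~J. Eyre and G.~W. Milton, A fast numerical scheme for computing
the response of composites using grid refinement, \emph{Eur. Phys. J. Appl.
Phys.} 6 (1999), 41--47.

\bibitem{G98} Y.~Grabovsky, Exact relations for effective tensors of
polycrystals. I. Necessary conditions, \emph{Arch. Rational Mech. Anal.} 143
(1998), 309--329.

\bibitem{Gbook} Y.~Grabovsky, \emph{Composite Materials: Mathematical Theory and
Exact Relations}, IOP Publishing, Bristol, 2016.

\bibitem{GM26} Y.~Grabovsky and G.~W. Milton, From exact relations for composite
materials to weakly stable partial differential inclusions, arXiv:2612.19442
(2026).

\bibitem{GMS} Y.~Grabovsky, G.~W. Milton and D.~S. Sage, Exact relations for
effective tensors of composites: necessary conditions and sufficient conditions,
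\emph{Comm. Pure Appl. Math.} 53 (2000), 300--353.

\bibitem{HS} Z.~Hashin and S.~Shtrikman, On some variational principles in
anisotropic and nonhomogeneous elasticity, \emph{J. Mech. Phys. Solids} 10
(1962), 335--342.

\bibitem{Lax} P.~D. Lax, \emph{Functional Analysis}, Wiley, New York, 2002.

\bibitem{TOC} G.~W. Milton, \emph{The Theory of Composites}, Cambridge
University Press, Cambridge, 2002.

\bibitem{MO} G.~W. Milton and D.~Onofrei, Exact relations for Green's functions
in linear PDE and boundary field equalities: a generalization of conservation
laws, \emph{Res. Math. Sci.} 6 (2019), article 19; arXiv:1712.03597. Numbering
refers to the arXiv version.

\bibitem{MSM} H.~Moulinec, P.~Suquet and G.~W. Milton, Convergence of iterative
methods based on Neumann series for composite materials: theory and practice,
arXiv:1711.05880 (2017).

\bibitem{SWB} M.~Schneider, D.~Wicht and T.~B\"ohlke, On polarization-based
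schemes for the FFT-based computational homogenization of inelastic materials,
\emph{Comput. Mech.} 64 (2019), 1073--1095.

\end{thebibliography}
\end{document}
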